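\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[The accurate part of the spectrum]{The accurate part of the
spectrum in HDG and spectral element methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of the Dirichlet spectrum of the Laplacian is
approximated by the hybridizable discontinuous Galerkin (HDG) method,
and by conforming finite elements, when the polynomial degree $k$ is
large. On shape-regular simplicial meshes in any dimension, we prove a
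Weyl law for the whole discrete spectrum, uniformly in the mesh size
$h$ and the stabilization. It departs from the exact law precisely at
$\lambda=(2k/h)^2$. This gives a closed formula for the proportion of
accurate eigenvalues, which extends the classical one-dimensional
value $2/\pi$. Below the threshold, all eigenvalues and eigenfunctions
converge exponentially in $k$, provided the stabilization is at least
of order $k/h$ and the mesh is graded towards the corners and edges of
the domain. The constant $2$ cannot be increased on any mesh, and
smaller stabilization produces spurious eigenvalues. The Weyl law
extends to convex polytopal elements.
\end{abstract}

\maketitle

\section{Introduction}

Consider the eigenproblem
\begin{equation}\label{eq:evp}
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega,
\end{equation}
on a polyhedral domain $\Omega\subset\R^n$. We discretize it by the
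HDG method of \cite{CGL}, with polynomials of degree $k$ on a mesh
whose largest element has diameter $h$. Gopalakrishnan, Li, Nguyen and
Peraire \cite{GLNP} proved that a fixed eigenvalue with smooth
eigenfunctions converges at the rate $O(h^{2k+1})$. They also asked
how much of the spectrum survives static condensation, and showed that
eigenvalues up to $O(1/h)$ do. Behind their question is one that
concerns every discretization. A method with $D$ unknowns produces $D$
eigenvalues. How many of them approximate the eigenvalues of
\eqref{eq:evp}?

For fixed $k$, the proportion that converges at any prescribed rate
tends to zero \cite{Zhang}. For polynomials of high degree on an
interval, the accurate proportion is $2/\pi$ \cite{WT,Vandeven}, and
tensor products carry this rule over to boxes. We know of no such
theorem for a triangle or a tetrahedron, or for an unstructured mesh.
This paper answers the question in that generality. The conforming
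method is included as the case of infinite stabilization.

The first result (Theorem~\ref{thm:weyl}) gives the counting function
of the discrete spectrum as the volume of an explicit region of phase
space, up to an error $Ck^{-1/7}D$. The formula agrees with Weyl's law
if and only if $\lambda\le(2k/h)^2$. Consequently, as $k\to\infty$,
the proportion of asymptotically exact eigenvalues is
\[
\alpha_*=\frac{n!\,|B|\,|\Omega|}{\#\Th\,(\pi h)^n},
\]
where $B$ is the unit ball and $\#\Th$ is the number of elements. It
equals $\sqrt3/(2\pi)$ for equilateral triangles, and $1/(2\pi)$ for
the meshes used in \cite{GLNP}.

The second result (Theorem~\ref{thm:exp}) concerns individual
eigenvalues. For $\theta<1$, all eigenvalues below $(2\theta k/h)^2$
have relative error at most $Ck^C\exp(-c(1-\theta)^{3/2}k)$, plus a
term that disappears under grading towards the corners and edges of
$\Omega$. On a polygon, the first $J$ eigenvalues can therefore be
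approximated to within any negative power of $J$ with about
$J/\alpha_*$ unknowns. We then show that the hypotheses are needed. A
single element of diameter above $2(1+\delta)k/\sqrt\lambda$ already
destroys the approximation. A stabilization parameter $\tau$ creates
spurious eigenvalues at or below $\tau(2k+n)/\rho$, where $\rho$ is
the inradius of an element. This also shows that the range $O(1/h)$ in
\cite{GLNP} is sharp.

Earlier results on unstructured meshes leave the constants
unspecified. The discrete Weyl law of \cite{XZZ} is a two-sided bound
up to constant factors. The frequency-explicit $hp$ theories for
eigenproblems \cite{Sauter} and for the Helmholtz equation \cite{MS}
assume that the resolution is sufficiently fine. Exact limit
distributions are known for fixed degree on structured meshes
\cite{Garoni}. The closest result on the threshold is Ainsworth's
dispersion analysis on Cartesian grids \cite{Ainsworth}, where the
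error decays rapidly once $2k+1$ exceeds $\omega h+C(\omega h)^{1/3}$
at frequency $\omega$. We obtain the same transition width, up to a
logarithm, on arbitrary simplicial meshes of a box. Reliable
eigenvalues on one tetrahedron were studied numerically in \cite{JLZ},
and the effect of $\tau$ on a fixed eigenvalue in \cite{LXY}.

Our analysis rests on one principle: polynomials of degree $k$ resolve
a wave if, along every ellipse inscribed in the element, its phase
advances at a rate below $k$. Inscribed ellipses and the associated
region of phase space come from pluripotential theory
\cite{BLM,BLMR}. The same region governs the local scaling limits of
polynomial reproducing kernels on the simplex \cite{KL} and on
symmetric convex bodies \cite{Huang}. We combine the principle with
two classical devices, namely counting by coherent states \cite{LL}
and the harmonic extension of sums of eigenfunctions \cite{JL}. We
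treat only the Laplacian, and we do not claim that the exponent $1/7$
is optimal.

Section~\ref{sec:hdg} fixes the notation, and
Section~\ref{sec:ellipse} proves the approximation principle. The Weyl
law is proved in Section~\ref{sec:weyl}, and exponential convergence
in Section~\ref{sec:rate}. Section~\ref{sec:sharp} contains the
converse results and their consequences for the condensed
eigenproblem. Section~\ref{sec:shapes} treats convex polytopal
elements.

\section{The discrete source and eigenvalue problems}\label{sec:hdg}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz polyhedral
domain, and let $T=(-\Delta)^{-1}$ be the solution operator of the
Dirichlet problem on $L^2(\Omega)$. The eigenvalues of \eqref{eq:evp}
are $\lambda_1\le\lambda_2\le\cdots$, with orthonormal eigenfunctions
$u_j$. Let $N(\lambda)$ count those not exceeding $\lambda$, and let
$E_\omega$ be the orthogonal projector onto the span of the $u_j$ with
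$\lambda_j\le\omega^2$. The range of an operator $A$ is written
$R(A)$. Weyl's law states that
\begin{equation}\label{eq:weyl0}
N(\omega^2)\sim c_\Omega\,\omega^n\quad(\omega\to\infty),\qquad
c_\Omega=(2\pi)^{-n}|B|\,|\Omega| .
\end{equation}

Let $\Th$ be a conforming mesh of closed simplices. An element $K$ has
diameter $h_K$, inradius $\rho_K$ and incenter $x_K$. We assume
$h_K\le\kappa\rho_K$ and put $h=\max h_K$. Unless stated otherwise,
$C$ and $c$ are positive constants that depend only on $n$ and
$\kappa$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner
product and norm, with a subscript for a subdomain. Derivatives of
discrete functions are taken elementwise. The sum of the integrals
over all element boundaries is denoted by $\ip{\cdot,\cdot}$, and
$\vec n$ is the outward normal.

\subsection{The source problem}

Let $k\ge1$. The space $W_h$ consists of the functions that belong to
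$P_k(K)$, the polynomials of degree at most $k$, on every element. Put
$D=\dim W_h$ and $V_h=W_h^n$. Let $\Pi$ be the $L^2$ projection onto
$W_h$, applied componentwise to vectors. The space $M_h$ consists of
the functions of degree at most $k$ on each mesh facet that vanish on
$\partial\Omega$. Given constants $\tau_K>0$ and $f\in L^2(\Omega)$,
the HDG solution $(q_h,u_h,\eta_h)\in V_h\times W_h\times M_h$
satisfies
\begin{align*}
(q_h,r)-(u_h,\nabla\cdot r)+\ip{\eta_h,r\cdot\vec n}&=0
&&\text{for all } r\in V_h,\\
-(q_h,\nabla w)+\ip{\widehat q_h\cdot\vec n,w}&=(f,w)
&&\text{for all } w\in W_h,\\
\ip{\widehat q_h\cdot\vec n,\mu}&=0
&&\text{for all } \mu\in M_h,
\end{align*}
where $\widehat q_h=q_h+\tau_K(u_h-\eta_h)\vec n$ on $\partial K$.

For $(w,\mu)\in X_h=W_h\times M_h$, define $G(w,\mu)\in V_h$ by
\begin{equation}\label{eq:G}
(G(w,\mu),r)=-(w,\nabla\cdot r)+\ip{\mu,r\cdot\vec n}
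=(\nabla w,r)+\ip{\mu-w,r\cdot\vec n}
\end{equation}
for all $r\in V_h$, and introduce the quadratic form
\[
a_h(w,\mu)=\|G(w,\mu)\|^2+\sum_K\tau_K\|w-\mu\|_{\partial K}^2 .
\]
It is positive definite on $X_h$. The first HDG equation says that
$q_h=-G(u_h,\eta_h)$. The other two say that $(u_h,\eta_h)$ maximizes
$2(f,w)-a_h(w,\mu)$. Hence $T_hf=u_h$ defines a self-adjoint operator
of rank $D$ with
\begin{equation}\label{eq:Th}
(T_hf,f)=\max_{(w,\mu)\in X_h}\big[2(f,w)-a_h(w,\mu)\big].
\end{equation}

We identify $w\in W_h^c=W_h\cap H_0^1(\Omega)$ with the pair formed by
$w$ and its trace. On such pairs $a_h=\|\nabla w\|^2$. Restricting the
maximum in \eqref{eq:Th} to $W_h^c$ gives the solution operator
$T_h^c$ of the conforming method, and
\begin{equation}\label{eq:order}
0\le T_h^c\le T_h,\qquad T_h^c\le T .
\end{equation}
By $\tau=\infty$ we mean the conforming method, with $T_h=T_h^c$ and
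$X_h=W_h^c$.

\subsection{The eigenproblem}

The discrete eigenvalues $\lambda_{1,h}\le\lambda_{2,h}\le\cdots$ are
the reciprocals of the nonzero eigenvalues of $T_h$. Their orthonormal
eigenfunctions are $u_{j,h}$, and their counting function is $N_h$. By
the min-max principle,
\begin{equation}\label{eq:count}
N_h(\lambda)=\max\big\{\dim Y:\ Y\subset X_h,\
a_h(w,\mu)\le\lambda\|w\|^2\text{ on }Y\big\},
\end{equation}
where $Y$ runs over subspaces.

We use the standard inverse inequalities for $\phi\in P_k(K)$,
\begin{gather*}
\|\nabla\phi\|_{L^p(K)}\le Ck^2h_K^{-1}\|\phi\|_{L^p(K)}
\quad(p=2,\infty),\\
\|\phi\|_{\partial K}\le Ckh_K^{-1/2}\|\phi\|_K,\qquad
\|\phi\|_{L^\infty(K)}\le Ck^nh_K^{-n/2}\|\phi\|_K,
\end{gather*}
on elements and on facets. We also use the estimate
$\|w-\Pi w\|_K\le Ch_Kk^{-1}\|\nabla w\|_K$ for $w\in H^1(K)$; see
\cite{Schwab}. Finally, $(x-x_K)\cdot\vec n=\rho_K$ on $\partial K$,
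so the divergence theorem gives
\begin{equation}\label{eq:trace}
\rho_K\|w\|_{\partial K}^2=n\|w\|_K^2+2\,(w,(x-x_K)\cdot\nabla w)_K
\qquad\text{for } w\in H^1(K).
\end{equation}

\section{Approximation along inscribed ellipses}\label{sec:ellipse}

An \emph{ellipse in $K$} is a map $\gamma(t)=x_c+e_1\cos t+e_2\sin t$
with $\gamma(\R)\subset K$. It may be degenerate. Both
$|\gamma(t)-x_c|$ and $|\gamma'(t)|$ are at most $h_K/2$, and
\begin{equation}\label{eq:complex}
\gamma(t+i\sigma)=\gamma(t)+(\cosh\sigma-1)(\gamma(t)-x_c)
+i\sinh\sigma\;\gamma'(t).
\end{equation}
Let $v_0,\dots,v_n$ be the vertices of $K$, and $b_0,\dots,b_n$ its
barycentric coordinates. For $x\in K$ and $\xi\in\R^n$ put
\begin{equation}\label{eq:p}
p_K(x,\xi)=\sum_{i=0}^nb_i(x)\,\big(\xi\cdot(v_i-x)\big)^2 .
\end{equation}

\begin{lemma}\label{lem:p}
The function $p_K$ has the following properties.
\begin{enumerate}
\item[(a)] Every ellipse in $K$ satisfies
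$(\xi\cdot\gamma'(t))^2\le p_K(\gamma(t),\xi)$.
\item[(b)] We have
$\rho_K^2|\xi|^2\min_ib_i(x)\le p_K(x,\xi)\le h_K^2|\xi|^2/4$. The
upper bound is attained when $x$ is the midpoint of a longest edge and
$\xi$ is parallel to that edge. Also
$|\nabla_xp_K|\le Ch_K|\xi|^2$.
\item[(c)] The set $\{(x,\xi)\in K\times\R^n:p_K\le1\}$ has volume
$(2\pi)^n/n!$. Its part where $\min_ib_i(x)\le\beta$ has volume at
most $C\beta^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\beta_i=b_i\circ\gamma$ is a nonnegative trigonometric
polynomial of degree one with mean $c_i=b_i(x_c)$. Its amplitude is at
most $c_i$, so $(\beta_i')^2\le\beta_i(2c_i-\beta_i)$. Since
$\sum\beta_i'=0$, we have
$\xi\cdot\gamma'=\sum\beta_i'\,\xi\cdot(v_i-\gamma)$. The
Cauchy--Schwarz inequality and $\sum(2c_i-\beta_i)=1$ give (a).

The number $p_K(x,\xi)$ is the variance of a random variable that
takes the value $\xi\cdot v_i$ with probability $b_i(x)$. These values
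span an interval of length between $2\rho_K|\xi|$ and $h_K|\xi|$. This
gives the two bounds in (b), and the rest of (b) follows directly from
\eqref{eq:p}.

The matrix of the quadratic form $p_K(x,\cdot)$ is
$J(\operatorname{diag}b-bb^{T})J^{T}$, where $b=(b_1,\dots,b_n)$ and
$J$ has columns $v_i-v_0$. Its determinant is
$(n!|K|)^2\,b_0\cdots b_n$. By Dirichlet's integral, the volume in (c)
is
\[
\frac{|B|}{n!|K|}\int_K\frac{dx}{(b_0\cdots b_n)^{1/2}}
=\frac{\pi^{n/2}}{\Gamma(\frac n2+1)}\,
\frac{\pi^{(n+1)/2}}{\Gamma(\frac{n+1}2)}=\frac{(2\pi)^n}{n!}.
\]
Restricting the integral to $b_i\le\beta$ gives the last claim.
\end{proof}

The next lemma is a quantitative form, for simplices, of the
Bernstein--Walsh--Siciak theorem \cite{Siciak}.

\begin{lemma}\label{lem:bw}
Let $0<s\le1$, and let $F$ be continuous on $K$. Suppose that, for
every ellipse $\gamma$ in $K$, the function $F\circ\gamma$ extends
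holomorphically to a neighborhood of the strip
$|\operatorname{Im}t|\le s$, and is bounded by $M$ on the strip. Then
there is a $\phi\in P_k(K)$ with
\[
\|F-\phi\|_{L^\infty(K)}+h_K\|\nabla(F-\phi)\|_{L^\infty(K)}
\le C(k+1/s)^{n+4}e^{-ks}M .
\]
\end{lemma}

\begin{proof}
Map the unit sphere $S^n\subset\R^{n+1}$ onto $K$ by
$\Phi(\zeta)=\sum_i\zeta_i^2v_i$. For orthonormal $\zeta$ and
$\zeta'$, the curve
\begin{equation}\label{eq:circle}
\gamma(t)=\Phi\big(\zeta\cos\tfrac t2+\zeta'\sin\tfrac t2\big)
\end{equation}
is an ellipse in $K$. The Fourier coefficient of order $l$ of
$F\circ\gamma$ is at most $Me^{-|l|s}$. Fix $\zeta$ and average over
$\zeta'$. The mean of $F\circ\Phi$ over the points at angle
$\vartheta$ from $\zeta$ is then
\[
\sum_{l\ge0}F_l\cos2l\vartheta,\qquad |F_l|\le2Me^{-ls}.
\]

Let $Y_m$ be the component of $F\circ\Phi$ in the spherical harmonics
of degree $m$. Then $Y_m(\zeta)$ is the mean over $S^n$ of
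$F\circ\Phi$ times the zonal harmonic with pole $\zeta$. The zonal
harmonic is bounded by $C(1+m)^{n-1}$. It is orthogonal to
$\cos2l\vartheta$ if $2l<m$, since the latter is a polynomial of
degree $2l$ on the sphere. Therefore
\[
|Y_m(\zeta)|\le C(1+m)^{n-1}s^{-1}e^{-ms/2}M .
\]

The sum $\sum_{m\le2k}Y_m$ is a polynomial of degree at most $2k$ that
is even in each $\zeta_i$. So it equals $\phi_k\circ\Phi$ for some
$\phi_k\in P_k(K)$. Summing over $m>2k$ gives
$\|F-\phi_k\|_{L^\infty(K)}\le C(k+1/s)^{n+1}e^{-ks}M$. For the
gradient, write $F-\phi_k=\sum_{l\ge k}(\phi_{l+1}-\phi_l)$ and apply
the inverse inequality to each term.
\end{proof}

\section{Distribution of the spectrum}\label{sec:weyl}

For $\nu>0$ define
\[
Z_K(\nu)=\frac{\vol\{(x,\xi)\in K\times\R^n:\ |\xi|\le\nu,\
p_K(x,\xi)\le1\}}{(2\pi)^n},\qquad Z=\sum_{K\in\Th}Z_K .
\]
This function depends only on the mesh.

\begin{theorem}[Discrete Weyl law]\label{thm:weyl}
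For every $k\ge1$, every $\nu>0$ and every choice of stabilization,
including $\tau=\infty$,
\[
\big|N_h(k^2\nu^2)-k^nZ(\nu)\big|\le Ck^{-1/7}D .
\]
\end{theorem}

\begin{corollary}\label{cor:fraction}
Fix the mesh. Let $k\to\infty$ and $j/D\to\alpha\in(0,1)$, with any
stabilization, and define $\nu$ by $Z(\nu)=\alpha\,\#\Th/n!$. Then
\[
\frac{\lambda_{j,h}}{\lambda_j}\longrightarrow
\Big(\frac{c_\Omega\nu^n}{Z(\nu)}\Big)^{2/n}.
\]
The limit equals one if $\alpha\le\alpha_*$, and exceeds one if
$\alpha>\alpha_*$, where
\begin{equation}\label{eq:alpha}
\alpha_*=\frac{n!\,|B|\,|\Omega|}{\#\Th\,(\pi h)^n}.
\end{equation}
\end{corollary}

\begin{proof}
The set where $x$ is interior to $K$ and $p_K<1$ is open, connected
and unbounded. So $Z$ is continuous and strictly increasing, with
limit $\#\Th/n!$ by Lemma~\ref{lem:p}(c). Since $D\sim\#\Th\,k^n/n!$,
the theorem gives $\lambda_{j,h}/k^2\to\nu^2$. By \eqref{eq:weyl0},
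$\lambda_j/k^2\to(Z(\nu)/c_\Omega)^{2/n}$. By Lemma~\ref{lem:p}(b),
$Z(\nu)=c_\Omega\nu^n$ for $\nu\le2/h$, and $Z(\nu)<c_\Omega\nu^n$ for
$\nu>2/h$. Finally, $Z(2/h)=\alpha_*\#\Th/n!$.
\end{proof}

The constant in Theorem~\ref{thm:weyl} is independent of $h$. So the
corollary also holds if, as $k$ grows, a triangulation is refined any
number of times by splitting each triangle into four similar ones.

We prove the theorem by counting on one element first. By scaling we
may take $h_K=1$. We may also assume that $k$ is large, since the
claim is trivial for bounded $k$. Functions are now complex-valued and
are extended by zero to $\R^n$. Let $\Pi_K$ be the orthogonal
projector of $L^2(\R^n)$ onto $P_k(K)$. Let $A$ be the self-adjoint
operator on $P_k(K)$ given by $(A\phi,w)_K=(\nabla\phi,\nabla w)_K$.

Consider the wave packets
\[
g(x)=g_{x_0,\xi}(x)=(k/\pi)^{n/4}
\exp\big(i\xi\cdot(x-x_0)-\tfrac k2(x-x_0)\cdot(x-x_0)\big).
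\]
They have norm one. Plancherel's theorem and direct differentiation
give
\begin{gather}
(2\pi)^{-n}\iint|(f,g_{x_0,\xi})|^2\,dx_0\,d\xi=\|f\|^2
\qquad\text{for }f\in L^2(\R^n),\label{eq:frame}\\
\|(\Delta+|\xi|^2)g\|\le C(k^{1/2}|\xi|+k).\label{eq:quasi}
\end{gather}
Call a quantity \emph{negligible} if it is $O(k^{-m})$ for every $m$,
with constants depending only on $m$, $n$ and $\kappa$. Put
\[
\mathcal G=\big\{(x_0,\xi):\ \min_ib_i(x_0)\ge k^{-2/7},\
p_K(x_0,\xi)\le(1-k^{-1/7})k^2\big\}.
\]
On $\mathcal G$ we have $|\xi|\le Ck^{8/7}$ by Lemma~\ref{lem:p}(b),
and $\dist(x_0,\partial K)\ge ck^{-2/7}$. Hence $g$ and $\nabla g$ are
negligible on $\partial K$, and so is the norm of $g$ in
$L^2(\R^n\setminus K)$.

\begin{lemma}\label{lem:packet}
For $(x_0,\xi)\in\mathcal G$ there is a $\phi\in P_k(K)$ such that
$\|g-\phi\|_{W^{1,\infty}(K)}$ is negligible and
\[
\|(A-|\xi|^2)\phi\|_K\le C(k^{1/2}|\xi|+k).
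\]
\end{lemma}

\begin{proof}
Let $\gamma$ be an ellipse in $K$, and let $|\sigma|\le s\le1$. Write
$\gamma(t+i\sigma)=x+iy$ and $\varrho=|\gamma(t)-x_0|$. By
\eqref{eq:complex}, $|y|\le s$ and $|x-x_0|^2\ge\varrho^2/2-s^4$. By
Lemma~\ref{lem:p}(a) and (b),
\[
|\xi\cdot y|\le\sinh s\;\frac{k^2+p_K(\gamma(t),\xi)}{2k}
\le k\sinh s\,\big(1-\tfrac12k^{-1/7}+Ck^{2/7}\varrho\big).
\]
Since
$|g(x+iy)|=(k/\pi)^{n/4}\exp(-\xi\cdot y-\frac k2|x-x_0|^2+\frac k2|y|^2)$,
we obtain
\begin{align*}
\log|g(x+iy)|
&\le\tfrac n4\log k+k\big(s-\tfrac12sk^{-1/7}+Ck^{2/7}s\varrho
-\tfrac14\varrho^2+Cs^2\big)\\
&\le\tfrac n4\log k+k\big(s-\tfrac12sk^{-1/7}+Ck^{4/7}s^2\big).
\end{align*}
Choose $s$ to be a small multiple of $k^{-5/7}$. Then
Lemma~\ref{lem:bw} applies with
$Me^{-ks}\le k^{n/4}\exp(-ck^{1/7})$, which proves the first claim.

For $w\in P_k(K)$, integration by parts gives
\begin{align*}
((A-|\xi|^2)\phi,w)_K={}&-((\Delta+|\xi|^2)g,w)_K
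+\int_{\partial K}(\nabla g\cdot\vec n)\,\overline w\\
&+(\nabla(\phi-g),\nabla w)_K-|\xi|^2(\phi-g,w)_K .
\end{align*}
By the inverse inequalities, the last three terms are negligible
multiples of $\|w\|_K$. The second claim now follows from
\eqref{eq:quasi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Put $\omega=k\nu$ and $\delta=k^{1/2+1/7}$. Let $Q^-$ be the spectral
projector of $A$ for the interval $[0,\omega^2]$, and let
$Q^+=\Pi_K-Q^-$. Take $(x_0,\xi)\in\mathcal G$ with
$\big||\xi|-\omega\big|\ge\delta$. Then
$\big||\xi|^2-\omega^2\big|\ge\delta\max(|\xi|,\delta)$. By
Lemma~\ref{lem:packet}, the spectral component of $\phi$ on the side
of $\omega^2$ opposite to $|\xi|^2$ has norm at most
$C(k^{1/2}/\delta+k/\delta^2)\le Ck^{-1/7}$. Hence
\begin{equation}\label{eq:Qg}
\begin{aligned}
\|Q^-g\|^2&\ge1-Ck^{-1/7}&&\text{if }|\xi|\le\omega-\delta,\\
\|Q^+g\|^2&\ge1-Ck^{-1/7}&&\text{if }|\xi|\ge\omega+\delta .
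\end{aligned}
\end{equation}

Let $\mathcal P=\{p_K\le k^2\}$. By Lemma~\ref{lem:p}(c) and
homogeneity, $\mathcal P\setminus\mathcal G$ has volume at most
$Ck^{n-1/7}$. Each fiber of $\mathcal P$ over an interior point is a
centered ellipsoid that contains the ball of radius $2k$. In polar
coordinates, the shell $\big||\xi|-\omega\big|<\delta$ is seen to
occupy at most the fraction $n\delta/k\le nk^{-1/7}$ of it.

By \eqref{eq:frame},
$\tr Q^\pm=(2\pi)^{-n}\iint\|Q^\pm g\|^2\,dx_0\,d\xi$. So
\eqref{eq:Qg} gives
\[
\tr Q^-\ge k^nZ_K(\nu)-Ck^{n-1/7},\qquad
\tr Q^+\ge\frac{k^n}{n!}-k^nZ_K(\nu)-Ck^{n-1/7}.
\]
The two traces add up to $\dim P_k(K)=k^n/n!+O(k^{n-1})$. Therefore
\begin{equation}\label{eq:local}
|\tr Q^--k^nZ_K(\nu)|\le Ck^{n-1/7}.
\end{equation}
The same count shows that
\begin{equation}\label{eq:outside}
\iint_{\R^{2n}\setminus\mathcal G}\|\Pi_Kg\|^2\,dx_0\,d\xi
\le Ck^{n-1/7},
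\end{equation}
which we use in Section~\ref{sec:sharp}.

It remains to couple the elements. Consider the space of bubbles, that
is, of those $w\in W_h$ that vanish on every $\partial K$. On each
element it equals $b_0\cdots b_nP_{k-n-1}(K)$. So its codimension is
at most $CD/k$, both in $X_h$ and in $W_h$. On this space $a_h$
coincides with the broken form $\sum_K\|\nabla w\|_K^2$, whatever the
stabilization. Passing to a subspace of codimension $m$ changes a
maximum of the type \eqref{eq:count} by at most $m$. Hence
$N_h(\omega^2)$ differs by at most $CD/k$ from the counting function
of the broken form on $W_h$. The latter is the sum of $\tr Q^-$ over
the elements, and \eqref{eq:local} completes the proof.
\end{proof}

The last step uses only a positive definite form that reduces to the
Dirichlet integral on the bubbles. The theorem therefore holds also
for the hybridized Raviart--Thomas method, and for the symmetric
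interior penalty method with any coercive penalty.

\section{Rate of convergence below the threshold}\label{sec:rate}

A counting function cannot detect errors of the size of the eigenvalue
spacing. In this section we bound the error in each eigenpair. As in
\cite{GLNP}, we assume that for some $r\in(1/2,1]$,
\begin{equation}\label{eq:reg}
\|\nabla Tf\|_{H^r(\Omega)}\le C\|f\|
\qquad\text{for all }f\in L^2(\Omega).
\end{equation}
This holds on all Lipschitz polygons and polyhedra, and with $r=1$ on
convex domains in any dimension \cite{Dauge,Grisvard}. Constants in
this section may depend on $\Omega$.

Let $\Sigma$ be the set of points near which $\partial\Omega$ is not
flat. It consists of the corners if $n=2$, and of the edges and
vertices if $n=3$. Call an element \emph{singular} if it meets
$\Sigma$, and \emph{regular} otherwise. Let $h_*$ be the largest
diameter of a singular element. If $\Omega$ is a rectangular box, we
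take $\Sigma=\emptyset$ and $h_*=0$.

\begin{theorem}\label{thm:exp}
There are constants $C$ and $c$, depending only on $\Omega$ and
$\kappa$, with the following property. Let $1/2\le\theta\le1-1/k$.
Suppose that $\tau=\infty$ or
\begin{equation}\label{eq:tau}
\tau_K\ge\frac{C}{1-\theta}\,\frac{k}{h_K}
\qquad\text{for all }K\in\Th,
\end{equation}
and suppose that
\[
\eps:=Ck^C\Big(\exp\big(-c(1-\theta)^{3/2}k\big)
+\frac{h_*^{2r}}{h^2}\Big)\le\frac12 .
\]
Then, for every $j$ with $\lambda_j\le(2\theta k/h)^2$ and every
$0<\delta\le1$,
\begin{gather}
|\lambda_{j,h}-\lambda_j|\le\eps\,\lambda_j,\label{eq:ew}\\
\dist\nolimits_{L^2}\big(u_j,\ \operatorname{span}
\{u_{i,h}:|\lambda_j/\lambda_{i,h}-1|<\delta\}\big)
\le\sqrt\eps/\delta .\label{eq:ef}
\end{gather}
\end{theorem}

The constants do not depend on $j$, on spectral gaps, or on the size
of the smallest element. On a box, all eigenvalues up to $\omega^2$
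have relative error at most $k^{-m}$ as soon as $k$ is large and
$2k-\omega h\ge C_mk^{1/3}(\log k)^{2/3}$.

We prove the theorem after three lemmas. Put
\[
d=1-\theta,\quad \theta_1=1-d/2,\quad \omega=2\theta k/h,\quad
\omega_1=2\theta_1k/h,\quad E=E_{\omega_1}.
\]
Then $k\le\omega_1h\le2k$ and $\omega_1^2\ge(1+d)\omega^2$. Let
\[
\eps_1^2=Ck^C\big(\exp(-cd^{3/2}k)+h_*^{2r}h^{-2}\big),
\]
where $C$ will be enlarged finitely many times.

Let $K^*$ be the union of the elements that touch $K$. The continuous
piecewise linear function equal to one at the vertices of $K$ and zero
at all other vertices has gradient at most $C/h_K$. It follows that
points of $\Omega$ within distance $ch_K$ of $K$ lie in $K^*$, and
that $\dist(K,\Sigma)\ge ch_K$ if $K$ is regular. Moreover, since
$\Omega$ is polyhedral, a ball of radius $c\dist(x_0,\Sigma)$ about
$x_0\in\overline\Omega$ meets at most one flat piece of
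$\partial\Omega$. So there is a $c_0\in(0,1]$ with the following
property. If $K$ is regular and $x_0\in K$, then odd reflection
extends solutions of the Dirichlet problem to the ball
$B(x_0,c_0h_K)$, and $L^2$ norms over this ball are bounded by $C$
times those over $K^*$. On a box, the same holds for all elements by
repeated reflection.

\begin{lemma}\label{lem:localapprox}
For every $u\in R(E)$ there is a $\phi\in W_h$ with
\[
\sum_K\Big(h_K^{-2}\|u-\phi\|_K^2+\|\nabla(u-\phi)\|_K^2
+h_K\|\nabla(u-\phi)\|_{\partial K}^2\Big)\le\eps_1^2\|\nabla u\|^2 .
\]
\end{lemma}

\begin{proof}
On a singular element, choose a linear $\phi$ by the Bramble--Hilbert
lemma. Since $r>1/2$, its contribution is at most
$Ch_K^{2r}|\nabla u|_{H^r(K)}^2$. By \eqref{eq:reg}, these terms add
up to at most
$Ch_*^{2r}\|\Delta u\|^2\le Ch_*^{2r}\omega_1^2\|\nabla u\|^2$, which
is admissible.

For the regular elements, write $u=\sum c_ju_j$ and put
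\[
U(x,t)=\sum_jc_j\cosh(\lambda_j^{1/2}t)\,u_j(x),\qquad
\mathcal M(x)=\sup_{|t|\le h}e^{-\omega_1|t|}|\nabla_xU(x,t)| .
\]
The function $U$ is harmonic in $\Omega\times\R$ and vanishes on
$\partial\Omega\times\R$. By orthogonality, $\|\nabla_xU(\cdot,t)\|$
and $\omega_1^{-1}\|\partial_t\nabla_xU(\cdot,t)\|$ are at most
$e^{\omega_1|t|}\|\nabla u\|$. The Sobolev inequality in $t$ gives
\[
\mathcal M(x)^2\le C\int_{-h}^he^{-2\omega_1|t|}
\big(\omega_1|\nabla_xU|^2+\omega_1^{-1}|\partial_t\nabla_xU|^2\big)\,dt .
\]
Integrating in $x$, we find
\begin{equation}\label{eq:max}
\|\mathcal M\|^2\le Ck\|\nabla u\|^2 .
\end{equation}

Fix a regular $K$ and $x_0\in K$, and set
\[
R_0=c_0h_K,\qquad s=c_0d^{1/2}/8,\qquad \delta_0=R_0/(8k),\qquad
R=\tfrac12h_K\sinh s+\delta_0 .
\]
Then $R\le R_0/4$ and $\omega_1\delta_0\le1$. Extend $U$ harmonically
to $B(x_0,R_0)\times\R$ by reflection. Let $H$ be $U$ or one of its
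derivatives $\partial U/\partial x_i$. For $|x-x_0|<R_0/2$ and
$y\in\R^n$ with $|y|<R$, define
\[
\widetilde H(x+iy)=\int_{S^n}
\frac{R^{n-1}(R^2+|y|^2)\,H\big((x,0)+R\zeta\big)}
{\big(R^2-|y|^2-2iR\,(y,0)\cdot\zeta\big)^{(n+1)/2}}\,d\zeta ,
\]
where $d\zeta$ is normalized surface measure. This is the Poisson
formula for the ball of radius $R$ about $(x,0)$, evaluated at the
complex displacement $(iy,0)$. The function $\widetilde H$ is real
analytic in $(x,y)$. For small $y$ it is the sum of the Taylor series
of $H(\cdot,0)$ at $x$. So it satisfies the Cauchy--Riemann equations
near $y=0$, and hence everywhere. We have thus extended $u$ and
$\nabla u$ holomorphically.

For $|y|\le R-\delta_0$ the kernel is at most
$2(R/\delta_0)^{(n+1)/2}\le Ck^C$. The mean value property on balls of
radius $\delta_0$ bounds $|\nabla_xU|$ on the sphere of integration by
$C\delta_0^{-n/2}e^{\omega_1(R+\delta_0)}\|\mathcal M\|_{K^*}$. Since
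$\omega_1h_K/2\le\theta_1k$, it follows that
\[
|\nabla u(x+iy)|\le M_K:=Ck^Ch_K^{-n/2}e^{\theta_1k\sinh s}
\|\mathcal M\|_{K^*}
\qquad\text{for }|y|\le\tfrac12h_K\sinh s .
\]

Let $\gamma$ be an ellipse in $K$. By \eqref{eq:complex}, the points
$\gamma(t'+i\sigma)$ with $t'$ near $t$ and $|\sigma|\le s$ lie in the
region just described for $x_0=\gamma(t)$. The resulting local
extensions of $u\circ\gamma$ agree on the real axis, so they patch
together. Integrating the gradient bound, we see that $F=u-u(x_K)$
satisfies the hypothesis of Lemma~\ref{lem:bw} with $M=Ch_KM_K$.

Now $\sinh s\le s+s^3/5$, so
$s-\theta_1\sinh s\ge ds/4=c_0d^{3/2}/32$. Also $1/s\le Ck^{1/2}$.
Hence the contribution of $K$ is at most
$Ck^C\exp(-cd^{3/2}k)\|\mathcal M\|_{K^*}^2$. The patches $K^*$ have
bounded overlap, and \eqref{eq:max} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:conf}
For every $f\in R(E)$ we have $((T-T_h^c)f,f)\le\eps_1^2\,(Tf,f)$.
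\end{lemma}

\begin{proof}
Let $u=Tf\in R(E)$. The left side is the minimum of
$\|\nabla(u-w)\|^2$ over $w\in W_h^c$, and $(Tf,f)=\|\nabla u\|^2$. We
construct $w$ by averaging the function $\phi$ of
Lemma~\ref{lem:localapprox}, losing only a power of $k$.

Let $S$ be an $m$-dimensional subsimplex of the mesh. Let
$b_0,\dots,b_m$ now denote the global hat functions of its vertices,
in a fixed order. A polynomial $\psi\in P_k(S)$ that vanishes on
$\partial S$ (no condition if $m=0$) can be written as
$b_0\cdots b_m\,\widetilde\psi(b_1,\dots,b_m)$ with $\widetilde\psi$
of degree at most $k-m-1$. The same formula defines a continuous
function $L_S\psi\in W_h$, which vanishes on every subsimplex not
containing $S$. Since $0\le b_0\le1-b_1-\dots-b_m$, we have
$|L_S\psi|\le\max_S|\psi|$ everywhere.

Write $\phi_K=\phi|_K$. By recursion on the dimension of $S$,
\[
\phi_K=\sum_{S\subset K}L_S\psi_{K,S},\qquad
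\psi_{K,S}=\Big(\phi_K-\sum_{S'\subsetneq S}L_{S'}\psi_{K,S'}\Big)\Big|_S .
\]
Here $\psi_{K,S}$ is obtained from $\phi_K|_S$ by a linear map that is
independent of $K$ and has norm at most $C$ in the maximum norm.

For each $S\not\subset\partial\Omega$ choose an element
$K_S\supset S$, and let $w=\sum_SL_S\psi_{K_S,S}\in W_h^c$, summed
over these $S$. Any element containing $S$ is joined to $K_S$, or to a
boundary facet if $S\subset\partial\Omega$, by a chain of boundedly
many facets containing $S$. Therefore
\[
\|w-\phi\|_{L^\infty(K)}\le
C\max_{F\cap K\ne\emptyset}\|[\phi]\|_{L^\infty(F)},
\]
where $[\phi]$ is the jump across the facet $F$, or the trace if
$F\subset\partial\Omega$. Since $[\phi]=[\phi-u]$, the inverse and
trace inequalities give
\[
\|\nabla(w-\phi)\|^2\le Ck^C\sum_K
\big(h_K^{-2}\|u-\phi\|_K^2+\|\nabla(u-\phi)\|_K^2\big).
\]
Now apply Lemma~\ref{lem:localapprox} and enlarge the constant in
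$\eps_1$.
\end{proof}

The next lemma bounds $T_h$ from above. Its second estimate is due to
Chernov \cite{Chernov}; we include a short proof.

\begin{lemma}\label{lem:flux}
Let $f\in L^2(\Omega)$ and $q=\nabla Tf$. Then
\begin{equation}\label{eq:flux}
(T_hf,f)\le(Tf,f)+\sum_K\tau_K^{-1}\|q-\Pi q\|_{\partial K}^2 .
\end{equation}
If $q\in H^1(K)^n$, then
\begin{equation}\label{eq:chernov}
\|q-\Pi q\|_{\partial K}^2\le Ch_Kk^{-1}\|\nabla q\|_K^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $(w,\mu)\in X_h$. By \eqref{eq:reg}, $q$ has single-valued traces,
so $\ip{q\cdot\vec n,\mu}=0$. Integrating by parts and using
\eqref{eq:G}, we obtain
\[
(f,w)=(q,\nabla w)+\ip{q\cdot\vec n,\mu-w}
=(\Pi q,G(w,\mu))+\ip{(q-\Pi q)\cdot\vec n,\mu-w}.
\]
Insert this in \eqref{eq:Th} and use Young's inequality, together with
$\|\Pi q\|^2\le\|q\|^2=(Tf,f)$. This gives \eqref{eq:flux}.

Next, apply \eqref{eq:trace} to a component $e=q_i-\Pi q_i$. The
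polynomial $(x-x_K)\cdot\nabla\Pi q_i$ has degree at most $k$, so it
is orthogonal to $e$. Hence
$\rho_K\|e\|_{\partial K}^2\le n\|e\|_K^2+2h_K\|e\|_K\|\nabla q_i\|_K$.
The bound $\|e\|_K\le Ch_Kk^{-1}\|\nabla q_i\|_K$ gives
\eqref{eq:chernov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We will take $\eps=49k\eps_1^2$, so that $\eps\le1/2$ implies
$\eps_1^2\le d/8$. Put $\beta=(1+d/4)\omega_1^{-2}$. We first claim
that
\begin{align}
(T_hf,f)&\le(1+\eps_1^2)(Tf,f)&&\text{for }f\in R(E),\label{eq:low}\\
(T_hg,g)&\le\beta\|g\|^2&&\text{for }g\perp R(E).\label{eq:high}
\end{align}
For $\tau=\infty$ both follow from \eqref{eq:order}. So assume
\eqref{eq:tau}, and let $\sigma=\min_K\tau_Kh_K/k\ge1$. For any
$\phi\in W_h$, the inverse trace inequality gives
\begin{equation}\label{eq:crude}
\|q-\Pi q\|_{\partial K}^2\le2\|q-\nabla\phi\|_{\partial K}^2
+Ck^2h_K^{-1}\|q-\nabla\phi\|_K^2 .
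\end{equation}
Together with \eqref{eq:flux} and Lemma~\ref{lem:localapprox}, this
proves \eqref{eq:low}, after enlarging the constant in $\eps_1$.

For \eqref{eq:high}, let $q=\nabla Tg$, so that
$\|q\|^2=(Tg,g)\le\omega_1^{-2}\|g\|^2$. On a regular element,
reflection and interior regularity give
$\|\nabla q\|_K\le C(\|g\|_{K^*}+h_K^{-1}\|q\|_{K^*})$. By
\eqref{eq:chernov}, the regular elements contribute at most
\[
C\sigma^{-1}k^{-2}\big(h^2\|g\|^2+\|q\|^2\big)
\le C\sigma^{-1}\omega_1^{-2}\|g\|^2
\]
to the sum in \eqref{eq:flux}. On the singular elements we use
\eqref{eq:crude} with a linear $\phi$, and then \eqref{eq:reg}. They
contribute at most
$Ckh_*^{2r}\|g\|^2\le\eps_1^2\omega_1^{-2}\|g\|^2$. With a large
enough constant in \eqref{eq:tau} we have $C/\sigma\le d/8$, and
\eqref{eq:high} follows.

Next we bound the coupling between low and high modes. The operators
$T_h-T_h^c$ and $T-T_h^c$ are nonnegative, and are at most $T_h$ and
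$T$ respectively. On $R(E)$ their forms are at most
$2\eps_1^2(Tf,f)$ and $\eps_1^2(Tf,f)$, by Lemma~\ref{lem:conf} and
\eqref{eq:low}. The Cauchy--Schwarz inequality for these two forms
gives, for $f\in R(E)$ and every $g\in L^2(\Omega)$,
\begin{equation}\label{eq:cross}
|((T_h-T)f,g)|\le\eps_1(Tf,f)^{1/2}
\big(\sqrt2\,(T_hg,g)^{1/2}+(Tg,g)^{1/2}\big).
\end{equation}
If $g\perp R(E)$, then $(Tf,g)=0$, and \eqref{eq:low},
\eqref{eq:high} and \eqref{eq:cross} give
\begin{align*}
(T_h(f+g),f+g)
&\le(1+\eps_1^2)(Tf,f)+6\eps_1(Tf,f)^{1/2}\beta^{1/2}\|g\|
+\beta\|g\|^2\\
&\le(1+19\eps_1^2/d)(Tf,f)+(1+d/2)\beta\|g\|^2 .
\end{align*}
Since $(1+d/2)(1+d/4)\le1+d$ and $1/d\le k$, this shows that
\[
T_h\le(1+19k\eps_1^2)\,TE+\omega^{-2}(I-E).
\]
On the other hand, $(T_hf,f)\ge(1-\eps_1^2)(Tf,f)$ on $R(E)$, by
\eqref{eq:order} and Lemma~\ref{lem:conf}. For $\lambda_j\le\omega^2$,
the min-max principle now gives
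\[
1-\eps_1^2\le\lambda_j/\lambda_{j,h}\le1+19k\eps_1^2,
\]
which implies \eqref{eq:ew}.

Finally, let $\mu_j=1/\lambda_j$, and note that $\mu_j\ge\beta$. For
any $g$, the bounds just proved give
\[
(TEg,Eg)\le2(T_hEg,Eg)\le4(T_hg,g)+4\beta\|g\|^2 .
\]
Hence $(Tg,g)\le5((T_h+\mu_j)g,g)$. Taking $f=u_j$ in
\eqref{eq:cross}, we obtain
\[
\|(T_h+\mu_j)^{-1/2}(T_h-\mu_j)u_j\|\le4\eps_1\mu_j^{1/2}.
\]
If $\mu\ge0$ and $|\mu/\mu_j-1|\ge\delta$, then
$|\mu-\mu_j|(\mu+\mu_j)^{-1/2}\ge\delta(\mu_j/3)^{1/2}$. So the
component of $u_j$ in this part of the spectrum of $T_h$ has norm at
most $7\eps_1/\delta$. This proves \eqref{eq:ef}.
\end{proof}

In two dimensions the grading costs almost nothing.

\begin{corollary}\label{cor:cost}
Fix a triangulation of a polygon $\Omega$, and let $\alpha_*$ be its
proportion \eqref{eq:alpha}. Let $m\ge1$ and $\delta>0$. For every
large $J$ there are a refinement of the triangulation and a degree
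$k=O(\log J)$ such that, with $\tau$ as in Theorem~\ref{thm:exp},
\[
\max_{j\le J}\frac{|\lambda_{j,h}-\lambda_j|}{\lambda_j}\le J^{-m}
\qquad\text{and}\qquad D\le(1+\delta)\frac J{\alpha_*}.
\]
\end{corollary}

\begin{proof}
Fix $\theta\in[1/2,1)$ with $\theta^{-2}<1+\delta$, and a large
constant $M$. Refine uniformly until $h\lambda_J^{1/2}/(2\theta)$ lies
between $M\log J$ and $2M\log J$, and let $k$ be this number rounded
up. Uniform refinement preserves $\#\Th\,h^2$. So \eqref{eq:weyl0} and
\eqref{eq:alpha} give $D\sim J/(\theta^2\alpha_*)$.

Now cut each triangle at a corner of $\Omega$ along the segment that
joins the midpoints of its two edges at that corner. Split the
remaining trapezoid by a diagonal. This preserves conformity, and
repeating it produces no new shapes. After $O(\log J)$ repetitions we
have $h_*^{2r}\le h^2J^{-m-1}$, at the cost of $O(\log^3J)$ further
unknowns. If $M$ is large enough, then $\eps\le J^{-m}$ in
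Theorem~\ref{thm:exp}.
\end{proof}

\section{Limits of the accurate range}\label{sec:sharp}

\subsection{One element that is too large}

On a highly nonuniform mesh, one large element has little effect on
the counting function. Nevertheless it is the largest element that
sets the threshold.

\begin{theorem}\label{thm:sharp}
Let $0<\delta\le1$, and suppose that $\omega h_K\ge2(1+\delta)k$ for
some element $K$. The following statements hold for $k\ge C$, with
constants depending only on $\delta$, $n$ and $\kappa$.
\begin{enumerate}
\item[(a)] There is a $u\in R(E_\omega)$ with $\|u\|=1$ and
$\|\Pi u\|\le Ck^{-1/14}$. In particular, $u$ is almost orthogonal to
the span of all discrete eigenfunctions, for any stabilization.
\item[(b)] If $\tau=\infty$ and $J=N(\omega^2)\le\dim W_h^c$, then
\[
\frac1J\sum_{j\le J}(\lambda_{j,h}-\lambda_j)
\ge ck^n\,\frac{\omega^2}J .
\]
\end{enumerate}
\end{theorem}

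In (b), the mean error is at least $ck^n$ times the mean spacing
$\omega^2/J$.

\begin{proof}
Scale so that $h_K=1$, and use the wave packets of
Section~\ref{sec:weyl}. Consider the pairs $(x_0,\xi)$ with
\[
\min_ib_i(x_0)\ge k^{-2/7},\qquad|\xi|\le2(1+\delta/3)k,\qquad
p_K(x_0,\xi)>k^2 .
\]
By the equality case and the gradient bound in Lemma~\ref{lem:p}(b),
they form a set of volume at least $ck^n$. This set is disjoint from
$\mathcal G$. By \eqref{eq:outside}, it has a subset $\mathcal U$ of
volume at least $ck^n$ on which $\|\Pi_Kg\|\le Ck^{-1/14}$. As $g$ is
negligible outside $K$, also $\|\Pi g\|\le Ck^{-1/14}$ on
$\mathcal U$.

Put $\omega'=2(1+2\delta/3)k$. Multiply $g$ by a smooth cutoff
supported in $K$ and equal to one within distance $ck^{-2/7}$ of
$x_0$. This changes $g$ and $\Delta g$ negligibly, and puts $g$ in the
domain of the Dirichlet Laplacian. Since
$\omega'^2-|\xi|^2\ge ck^2$, estimate \eqref{eq:quasi} gives
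$\|g-E_{\omega'}g\|\le Ck^{-1/2}$. Normalizing the real or the
imaginary part of $E_{\omega'}g$ proves (a).

It also follows that $\|E_{\omega'}(I-\Pi)g\|\ge1/2$ on $\mathcal U$.
By \eqref{eq:frame},
\[
\sum_{\lambda_i\le\omega'^2}\|(I-\Pi)u_i\|^2
=(2\pi)^{-n}\iint\|E_{\omega'}(I-\Pi)g\|^2\,dx_0\,d\xi\ge ck^n .
\]
For the conforming method, let $t_i=\sum_{j\le J}(u_i,u_{j,h})^2$.
Then $t_i\le\|\Pi u_i\|^2$, $\sum_it_i=J$ and
$\sum_i\lambda_it_i=\sum_{j\le J}\lambda_{j,h}$. Hence
\begin{align*}
\sum_{j\le J}(\lambda_{j,h}-\lambda_j)
&=\sum_{i>J}(\lambda_i-\omega^2)t_i
+\sum_{i\le J}(\omega^2-\lambda_i)(1-t_i)\\
&\ge(\omega^2-\omega'^2)\sum_{\lambda_i\le\omega'^2}\|(I-\Pi)u_i\|^2 .
\end{align*}
Since $\omega^2-\omega'^2\ge c\omega^2$, this proves (b).
\end{proof}

\subsection{Small stabilization and the hybridized eigenproblem}

Put
\[
\Lambda_K=\tau_K(2k+n)/\rho_K,
\]
and let $N^c_{k-1}$ be the counting function of the conforming method
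of degree $k-1$ on the same mesh. It is zero if $k=1$.

\begin{theorem}\label{thm:tau}
For every $\lambda>0$,
\begin{equation}\label{eq:surplus}
N_h(\lambda)\ge N^c_{k-1}(\lambda)
+\binom{k+n-1}{n-1}\,\#\{K:\Lambda_K\le\lambda\}.
\end{equation}
Conversely, if $\Omega$ is convex, then
$\lambda_{j,h}^{-1}\le\lambda_j^{-1}+C\max_K\Lambda_K^{-1}$ for all
$j\le D$.
\end{theorem}

\begin{proof}
Let $y\in W_h$ be orthogonal to $P_{k-1}(K)$ on every element. Then
$G(y,0)=0$ by \eqref{eq:G}. By Euler's identity,
$(x-x_K)\cdot\nabla y-ky$ belongs to $P_{k-1}(K)$. So \eqref{eq:trace}
gives the exact relation
\[
\tau_K\|y\|_{\partial K}^2=\Lambda_K\|y\|_K^2 .
\]
If $w\in H_0^1(\Omega)$ is piecewise of degree $k-1$ and $\mu$ is its
trace, then
\[
a_h(w+y,\mu)=\|\nabla w\|^2+\sum_K\Lambda_K\|y\|_K^2,\qquad
\|w+y\|^2=\|w\|^2+\|y\|^2 .
\]
On each element, $y$ ranges over a space of dimension
$\binom{k+n-1}{n-1}$. So \eqref{eq:surplus} follows from
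\eqref{eq:count}.

On a convex domain, $\|\nabla\nabla Tf\|\le\|f\|$ \cite{Grisvard}.
Lemma~\ref{lem:flux} then gives
$T_h\le T+C(\max_K\Lambda_K^{-1})I$, and the min-max principle gives
the second claim.
\end{proof}

Where Theorem~\ref{thm:exp} applies to the conforming method of degree
$k-1$, we have $N^c_{k-1}(\lambda)\ge N(\lambda/(1+\eps))$. The last
term of \eqref{eq:surplus} then counts spurious eigenvalues. To avoid
them up to $\lambda\approx(k/h)^2$ on a quasi-uniform mesh, $\tau$
must be at least of order $k/h$, as in \eqref{eq:tau}. For fixed $k$
and $\tau=1$, the method has at least $ch^{-n}$ eigenvalues below
$C/h$, where the exact problem has only $O(h^{-n/2})$.

The condensed eigenproblem of \cite[Theorem~5.3]{GLNP} eliminates
$q_h$ and $u_h$ by inverting $I-\lambda\,\mathcal U_W$. Here the local
solution operator $\mathcal U_W$ is given by \eqref{eq:Th} with $\mu$
fixed at zero. Testing with the functions $y$ above shows that
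$\mathcal U_W$ has an eigenvalue at least $\max_K\Lambda_K^{-1}$.
Invertibility therefore fails at some $\lambda\le\min_K\Lambda_K$. So
the order $1/h$ of the range in \cite{GLNP} is sharp for $\tau=1$.

Away from the finitely many values where invertibility fails, the
elimination remains valid. Thus, on a fixed mesh and for large $k$,
the condensed nonlinear problem has only $\dim M_h=O(D/k)$ unknowns,
and yet represents a system with about $\alpha_*D$ accurate
eigenvalues.

\section{Other element shapes}\label{sec:shapes}

The HDG method of Section~\ref{sec:hdg} is defined in the same way on
a mesh of convex polytopes, with polynomials of total degree $k$. For
a convex polytope $K$, put
\[
p_K(x,\xi)=\max\big\{(\xi\cdot\gamma'(0))^2:\
\gamma\text{ is an ellipse in }K,\ \gamma(0)=x\big\},
\]
and define $Z_K$ and $Z$ as before. For a simplex this agrees with
\eqref{eq:p}. One inequality is Lemma~\ref{lem:p}(a). The other
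follows from \eqref{eq:circle} with $\zeta_i=b_i(x)^{1/2}$ and
$\zeta_i'$ proportional to $\zeta_i\,\xi\cdot(v_i-x)$.

\begin{theorem}\label{thm:poly}
On a fixed mesh of convex polytopes, with any finite stabilization,
\[
k^{-n}N_h(k^2\nu^2)\to Z(\nu)\qquad\text{as }k\to\infty .
\]
If $j/D\to\alpha\in(0,1)$, then $\lambda_{j,h}/\lambda_j\to1$ for
$\alpha<\alpha_*$, and $\liminf\lambda_{j,h}/\lambda_j>1$ for
$\alpha>\alpha_*$. Here $\alpha_*$ is given by \eqref{eq:alpha}.
\end{theorem}

The proof uses three published facts about the Siciak extremal
function $V_K$ of a convex body $K\subset\R^n\subset\mathbb C^n$.
\begin{enumerate}
\item[(i)] If $F$ is holomorphic on $\{V_K<s\}$, its best uniform
approximation errors $e_l(F)$ by $P_l(K)$ satisfy
$\limsup e_l(F)^{1/l}\le e^{-s}$ \cite{Siciak}.
\item[(ii)] Every $z\in\mathbb C^n\setminus K$ equals
$\gamma(t+i\sigma)$ for an ellipse $\gamma$ in $K$, with
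$|\sigma|=V_K(z)$; see \cite{BLM} and \cite[Section~2]{BLMR}.
\item[(iii)] For interior points $x$, the velocities $\gamma'(0)$ of
the ellipses with $\gamma(0)=x$ form the unit ball of a norm that
depends continuously on $x$. The Monge--Amp\`ere measure of $V_K$ has
total mass $(2\pi)^n$ and no mass on $\partial K$. Its density is $n!$
times the volume of the polar of that ball
\cite[Theorems~1.1 and~4.1, Proposition~3.3]{BLMR}.
\end{enumerate}
The polar in (iii) is $\{\xi:p_K(x,\xi)\le1\}$. So $p_K$ is continuous
for interior $x$, and $\{p_K\le1\}$ again has volume $(2\pi)^n/n!$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Fix $K$, and a compact set of pairs $(x_0,\eta)$ with $x_0$ interior
to $K$, $p_K(x_0,\eta)<1$ and $|\eta|\ne\nu$. Constants may depend on
this set. By continuity and the bound $p_K^{1/2}\le h_K|\eta|/2$,
there is a $d>0$ with
\[
p_K(x,\eta)^{1/2}\le1-d+C|x-x_0|\qquad\text{for all }x\in K .
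\]
Let $g=g_{x_0,k\eta}$. By (ii) and the computation in
Lemma~\ref{lem:packet},
\[
\log|g|\le\tfrac n4\log k+k\big((1-d)s+Cs^2\big)
\qquad\text{on }\{V_K<s\}.
\]
Fix $s$ so small that $Cs\le d/4$. By (i) and the uniform boundedness
principle,
\[
e_l(F)\le Ce^{-l(1-d/2)s}\sup_{\{V_K<s\}}|F|
\]
for all $l$ and all bounded holomorphic $F$. Telescoping as in
Lemma~\ref{lem:bw}, we approximate $g$ by $P_k(K)$ in
$W^{1,\infty}(K)$ with an error that is exponentially small in $k$.

As in \eqref{eq:Qg}, it follows that $\|Q^-g\|\to1$ where
$|\eta|<\nu$, and $\|Q^+g\|\to1$ where $|\eta|>\nu$, uniformly on the
compact set. Exhausting $\{p_K\le1\}$ up to a null set, and using
\eqref{eq:frame} and (iii), we obtain
\[
\liminf k^{-n}\tr Q^-\ge Z_K(\nu),\qquad
\liminf k^{-n}\tr Q^+\ge1/n!-Z_K(\nu).
\]
The sum of the two traces is asymptotic to $k^n/n!$, so
$k^{-n}\tr Q^-\to Z_K(\nu)$. The bubbles again have codimension
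$O(k^{n-1})$, because they include the multiples of the product of the
affine functions that define the facets. This proves the first claim.

Since $p_K\le h_K^2|\xi|^2/4$, we have $Z(\nu)=c_\Omega\nu^n$ for
$\nu\le2/h$. If $\nu>2/h$, some element contains in its interior a
segment longer than $2/\nu$. This segment and its small translates are
degenerate ellipses. They show that $p_K>1$ on a nonempty open set of
pairs with $|\xi|<\nu$, so $Z(\nu)<c_\Omega\nu^n$. The second claim
follows from \eqref{eq:weyl0} and the continuity of $Z$.
\end{proof}

By the isodiametric inequality, $|K|\le|B|(h/2)^n$. So every such mesh
satisfies $\alpha_*\le n!\,|B|^2/(2\pi)^n$, which is $1/2$ in two
dimensions and $4/(3\pi)$ in three. Table~\ref{tab:summary} lists
$\alpha_*$ for meshes of congruent elements. Its first line is the
value of \eqref{eq:alpha} for $n=1$, which is the rule of \cite{WT}.

\begin{table}[ht]
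\centering
\begin{tabular}{|l||c|c|}
\hline
Element & $\alpha_*$ & Unknowns per accurate eigenvalue\\
\hline
Interval & $2/\pi$ & $1.57$\\
Right isosceles triangle & $1/(2\pi)$ & $6.28$\\
Equilateral triangle & $\sqrt3/(2\pi)$ & $3.63$\\
Square & $1/\pi$ & $3.14$\\
Regular hexagon & $3\sqrt3/(4\pi)$ & $2.42$\\
Kuhn tetrahedron & $4/(9\sqrt3\,\pi^2)$ & $38.5$\\
Regular tetrahedron & $2\sqrt2/(3\pi^2)$ & $10.5$\\
Cube & $8/(3\sqrt3\,\pi^2)$ & $6.41$\\
\hline
\end{tabular}
\medskip
\caption{Proportion of accurate eigenvalues for polynomials of total
degree $k\to\infty$.}
\label{tab:summary}
\end{table}

\begin{thebibliography}{99}

\bibitem{Ainsworth} M. Ainsworth, \emph{Discrete dispersion relation
for $hp$-version finite element approximation at high wave number},
SIAM J. Numer. Anal. 42 (2004), 553--575.

\bibitem{BLM} D. Burns, N. Levenberg and S. Ma'u, \emph{Pluripotential
theory for convex sets in $\R^N$}, Math. Z. 250 (2005), 91--111.

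\bibitem{BLMR} D. Burns, N. Levenberg, S. Ma'u and Sz. R\'ev\'esz,
\emph{Monge--Amp\`ere measures for convex bodies and Bernstein--Markov
type inequalities}, Trans. Amer. Math. Soc. 362 (2010), 6325--6340.
Numbering as in arXiv:0705.1095.

\bibitem{Chernov} A. Chernov, \emph{Optimal convergence estimates for
the trace of the polynomial $L^2$-projection operator on a simplex},
Math. Comp. 81 (2012), 765--787.

\bibitem{CGL} B. Cockburn, J. Gopalakrishnan and R. Lazarov,
\emph{Unified hybridization of discontinuous Galerkin, mixed, and
continuous Galerkin methods for second order elliptic problems},
SIAM J. Numer. Anal. 47 (2009), 1319--1365.

\bibitem{Dauge} M. Dauge, \emph{Elliptic Boundary Value Problems on
Corner Domains}, Lecture Notes in Math. 1341, Springer, 1988.

\bibitem{Garoni} C. Garoni, H. Speleers, S.-E. Ekstr\"om, A. Reali,
S. Serra-Capizzano and T. J. R. Hughes, \emph{Symbol-based analysis of
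finite element and isogeometric B-spline discretizations of eigenvalue
problems: exposition and review}, Arch. Comput. Methods Eng. 26
(2019), 1639--1690.

\bibitem{GLNP} J. Gopalakrishnan, F. Li, N.-C. Nguyen and J. Peraire,
\emph{Spectral approximations by the HDG method}, Math. Comp. 84
(2015), 1037--1059. Numbering as in arXiv:1207.1181.

\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth
Domains}, Pitman, 1985.

\bibitem{Huang} X. Huang, \emph{Polynomial spaces are locally
Paley--Wiener: spectral geometry and sampling redundancy},
arXiv:2611.25844.

\bibitem{JL} D. Jerison and G. Lebeau, \emph{Nodal sets of sums of
eigenfunctions}, in Harmonic Analysis and Partial Differential
Equations, Univ. of Chicago Press, 1999, 223--239.

\bibitem{JLZ} L. Jia, H. Li and Z. Zhang, \emph{Sparse
spectral-Galerkin method on an arbitrary tetrahedron using generalized
Koornwinder polynomials}, arXiv:2105.07547.

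\bibitem{KL} A. Kro\'o and D. S. Lubinsky, \emph{Christoffel functions
and universality in the bulk for multivariate orthogonal polynomials},
Canad. J. Math. 65 (2013), 600--620.

\bibitem{LXY} Q. Liang, X. Xu and L. Yuan, \emph{Computing both upper
and lower eigenvalue bounds by HDG methods}, arXiv:2409.20008.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer.
Math. Soc., 2001, Chapter 12.

\bibitem{MS} J. M. Melenk and S. Sauter, \emph{Convergence analysis
for finite element discretizations of the Helmholtz equation with
Dirichlet-to-Neumann boundary conditions}, Math. Comp. 79 (2010),
1871--1914.

\bibitem{Sauter} S. Sauter, \emph{$hp$-finite elements for elliptic
eigenvalue problems: error estimates which are explicit with respect
to $\lambda$, $h$, and $p$}, SIAM J. Numer. Anal. 48 (2010), 95--108.

\bibitem{Schwab} Ch. Schwab, \emph{$p$- and $hp$-Finite Element
Methods}, Oxford Univ. Press, 1998.

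\bibitem{Siciak} J. Siciak, \emph{On some extremal functions and their
applications in the theory of analytic functions of several complex
variables}, Trans. Amer. Math. Soc. 105 (1962), 322--357.

\bibitem{Vandeven} H. Vandeven, \emph{On the eigenvalues of
second-order spectral differentiation operators}, Comput. Methods
Appl. Mech. Engrg. 80 (1990), 313--318.

\bibitem{WT} J. A. C. Weideman and L. N. Trefethen, \emph{The
eigenvalues of second-order spectral differentiation matrices},
SIAM J. Numer. Anal. 25 (1988), 1279--1298.

\bibitem{XZZ} J. Xu, H. Zhang and L. Zikatanov, \emph{On the Weyl's
law for discretized elliptic operators}, arXiv:1705.07803.

\bibitem{Zhang} Z. Zhang, \emph{How many numerical eigenvalues can we
trust?}, J. Sci. Comput. 65 (2015), 455--466.

\end{thebibliography}

\end{document}
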